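\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Conditional Proof of the Central Limit Theorem for Longest Common Subsequences in Random Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Houdr\'e and I\c{s}lak state that the length $LC_n$ of a longest common subsequence of two independent iid words is asymptotically normal, at the Wasserstein rate $n^{-1/10+\eta}$, whenever its variance is linear. \emph{We do not prove this statement at full strength.} We give a short proof under one further hypothesis, on the mean alone. Normality holds if $\E LC_n$ is within $o(\sqrt n)$ of its linear asymptote, and the stated rate holds if it is within $O(n^{2/5})$. For matches confined to a band of width $n^{2/5}$, no further hypothesis is needed. We also exhibit a gap in the published proof, by means of letter distributions which satisfy all of its inputs uniformly but violate its conclusion with uniform constants.
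\end{abstract}

\section{Introduction}

This note concerns the limiting law of the length of a longest common subsequence (LCS) of two random words. It comes from an attempt to simplify the proof of the central limit theorem in \cite{HI}. The attempt succeeds only in part: the proof below is short, but it needs an extra assumption.

Let $(X_i)_{i\ge1}$ and $(Y_i)_{i\ge1}$ be independent sequences of independent identically distributed (iid) letters, with a common law on $\mathcal A_m=\{1,\dots,m\}$. An \emph{alignment} of $X_1\cdots X_n$ and $Y_1\cdots Y_n$ is a list of pairs $(i_s,j_s)\in\{1,\dots,n\}^2$, strictly increasing in both coordinates, with $X_{i_s}=Y_{j_s}$ for each $s$. The largest size of an alignment is $LC_n$. For $w\in\{0,1,\dots,\infty\}$, let $LC_n^{(w)}$ be the largest size of an alignment with $|i_s-j_s|\le w$ for each $s$. This is the banded length studied in \cite{Bl}, and $LC_n^{(\infty)}=LC_n$.

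By superadditivity, $\E LC_n/n$ converges to its supremum $\gamma_m^*$ (Chv\'atal and Sankoff \cite{CS}). Alexander \cite{A} bounded the error:
\begin{equation}\label{alex}
0\le \delta_n:=\gamma_m^*n-\E LC_n\le K_A\sqrt{n\ln n},\qquad n\ge2,
\end{equation}
with $K_A$ universal. To measure the distance to a standard normal variable $\G$, write $\bar U=U-\E U$ and
\[
d(U):=d_W\left(\frac{\bar U}{\sqrt{\Var U}},\G\right)
=\sup_{h}\left|\E h\left(\frac{\bar U}{\sqrt{\Var U}}\right)-\E h(\G)\right|,
\]
where $h$ runs over the $1$-Lipschitz functions. Theorem 1.1 of Houdr\'e and I\c{s}lak \cite{HI} asserts that if $\Var LC_n\ge Kn$ for some $K>0$ and all $n$, then for $0<\eta<1/10$,
\begin{equation}\label{target}
d(LC_n)\le \frac{C}{n^{\frac1{10}-\eta}},\qquad n\ge 1,
\end{equation}
where $C$ may depend on $m$ and on the law of the letters, but not on $n$. Here is what we are able to prove.

\begin{theorem}\label{main}
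Let $K,A>0$, $0\le\beta<1/2$ and $0<\eta<1/2-\beta$.

(i) Suppose that $\Var LC_n\ge Kn$ for all $n$. If $\delta_n=o(\sqrt n)$, then $d(LC_n)\to0$. If $\delta_n\le An^\beta$ for all $n$, then
\begin{equation}\label{rate}
d(LC_n)\le \frac{C}{n^{\frac12-\beta-\eta}},\qquad n\ge1,
\end{equation}
where $C$ depends only on $K,A,\beta$ and $\eta$.

(ii) Let $(w_n)$ be nonnegative integers, and suppose that $\Var LC_n^{(w_n)}\ge Kn$ for all $n$. If $w_n=o(\sqrt n)$, then $d(LC_n^{(w_n)})\to0$. If $w_n\le An^\beta$ for all $n$, then \eqref{rate} holds for $LC_n^{(w_n)}$.
\end{theorem}

For $\beta=2/5$, the bound \eqref{rate} is exactly \eqref{target}. The assumption on $\delta_n$ in (i) is not made in \cite{HI}, so the status of the hypotheses deserves some comments.

$\bullet$ The variance bound is known for strongly biased letters \cite{LM,HMa}.

$\bullet$ The estimate \eqref{alex} misses the condition $\delta_n=o(\sqrt n)$ by little more than a factor $\sqrt{\ln n}$. To our knowledge, this condition has not been proved.

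$\bullet$ For uniform binary letters, simulations of Bukh and Cox \cite{BC} suggest that $\delta_n$ has order $n^{1/3}$. With $\beta=1/3$, the exponent $1/10$ in \eqref{target} would become $1/6$.

$\bullet$ The constant in \eqref{rate} does not depend on the alphabet. No bound of that kind can follow from the variance hypothesis alone (Proposition~\ref{obstruction}). The argument of \cite{HI} would yield such a bound for the laws in that proposition, so it has a gap, which we locate in Section~3. This does not disprove \eqref{target} for a fixed law. We regard that statement as open.

\begin{remark}
The method is Goldstein's \cite{G}, who developed it for approximately linear recursions. Lemma~\ref{stein} below is an unnormalized form of his Lemmas 2.1 and 2.2 and of a step in the proof of his Theorem 3.1. The point specific to the LCS is that the error in the recursion is nonnegative, so that its mean controls it. A condition like $\delta_n=o(\sqrt n)$ appears in Ishitani's central limit theorem for subadditive processes \cite{I}. Part (ii) is a counterpart of the theorem of Chatterjee and Dey \cite{CD} on first passage percolation in thin cylinders, which also proceeds by cutting into independent blocks. No result of \cite{HI} is used.
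\end{remark}

Section~2 proves Theorem~\ref{main}. Section~3 gives the example, draws its consequences for the argument of \cite{HI}, and ends with what remains to be done.

\section{Proof of Theorem~\ref{main}}

There are three steps. We introduce a measure of non-normality which is subadditive over independent sums. We then cut both words in half to obtain a recursion for it. Finally, we bound the mean cost of a cut. Two classical results are used.

\begin{theorem}[Stein; see {\cite[Lemma 2.4]{CGS}}]\label{steineq}
For each $1$-Lipschitz $h$, the equation $g'(x)-xg(x)=h(x)-\E h(\G)$ has a solution $g$ whose derivative is $2$-Lipschitz.
\end{theorem}

\begin{theorem}[McDiarmid \cite{McD}]\label{mcd}
Let $U$ be a function of $N$ independent variables which changes by at most $1$ when any one of them is changed. Then $\PP(|\bar U|\ge t)\le2e^{-2t^2/N}$ for $t>0$.
\end{theorem}

Let $\mathcal F$ be the set of differentiable $f:\mathbb R\to\mathbb R$ such that $f'$ is $1$-Lipschitz. For a bounded random variable $U$, set
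\begin{equation}\label{defS}
S(U):=\sup_{f\in\mathcal F}\left|\E\big[\bar Uf(\bar U)-(\Var U)f'(\bar U)\big]\right|.
\end{equation}

\begin{lemma}\label{stein}
Let $U$ and $V$ be bounded random variables.

(i) If $\Var U>0$, then $d(U)\le 2S(U)/(\Var U)^{3/2}$.

(ii) If $U$ and $V$ are independent, then $S(U+V)\le S(U)+S(V)$.

(iii) With $\Delta=|\bar U-\bar V|$ and $M=\max(|\bar U|,|\bar V|)$,
\[
S(U)\le S(V)+3\,\E\big[\Delta\,(M^2+\E M^2)\big].
\]
\end{lemma}

\begin{proof}
We may assume that $U$ and $V$ are centered.

(i) Let $\sigma^2=\Var U$, and let $h,g$ be as in Theorem~\ref{steineq}. The function $f(x)=\sigma^2g(x/\sigma)/2$ lies in $\mathcal F$, and
\[
\E h(U/\sigma)-\E h(\G)=2\sigma^{-3}\,\E[\sigma^2f'(U)-Uf(U)].
\]

(ii) For $U+V$, the expectation in \eqref{defS} equals
\[
\E[Uf(U+V)-(\Var U)f'(U+V)]+\E[Vf(U+V)-(\Var V)f'(U+V)].
\]
Condition on $V$ in the first term and on $U$ in the second. Since $\mathcal F$ is invariant under translations, the terms are at most $S(U)$ and $S(V)$ in absolute value.

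(iii) The expectation in \eqref{defS} vanishes for affine $f$, so we may take $f(0)=f'(0)=0$. Then $|f'(x)|\le|x|$ and $|(xf(x))'|\le3x^2/2$. Hence $|Uf(U)-Vf(V)|\le\frac32\Delta M^2$, and
\begin{align*}
|\E U^2\,\E f'(U)-\E V^2\,\E f'(V)|
&\le \E U^2\,\E\Delta+\E|U^2-V^2|\,\E|V|\\
&\le \E M^2\,\E\Delta+2\,\E[\Delta M]\,\E M.
\end{align*}
Add the two bounds and use $2M\,\E M\le M^2+\E M^2$.
\end{proof}

For the second step, fix $w\in\{0,1,\dots,\infty\}$ and write $L_k=LC_k^{(w)}$. For $k\ge2$, let $a=\lfloor k/2\rfloor$ and $b=k-a$. Let $L_b'$ be the same length computed from $X_{a+1}\cdots X_k$ and $Y_{a+1}\cdots Y_k$. It has the law of $L_b$ and is independent of $L_a$. Alignments of the two halves can be concatenated, so
\[
D_k:=L_k-L_a-L_b'\ge0.
\]
Put $R_n:=1+\max_{2\le k\le n}\E D_k$, with $R_1=1$. The next bound needs no assumption on the mean.

\begin{proposition}\label{key}
For each $0<\theta<1$ there is a constant $C_\theta$, depending only on $\theta$, such that whenever $\Var L_n>0$,
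\begin{equation}\label{keybound}
d(L_n)\le C_\theta\left(\frac{n}{\Var L_n}\right)^{3/2}\left(\frac{R_n}{\sqrt n}\right)^{\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $p=(3-\theta)/2>1$ and $2\le k\le n$. We apply Lemma~\ref{stein}(iii) to $U=L_k$ and $V=L_a+L_b'$. Since $D_k\ge0$,
\[
\E\Delta=\E|D_k-\E D_k|\le2\,\E D_k\le2R_n.
\]
Both $U$ and $V$ are functions of $2k$ independent letters, and changing one letter changes each of them by at most $1$. Theorem~\ref{mcd} gives $\PP(M\ge t)\le4e^{-t^2/k}$. Thus $\E M^r\le c_rk^{r/2}$ for every $r>0$, with $c_r$ depending only on $r$. By H\"older's inequality and $\Delta\le2M$,
\[
3\,\E[\Delta(M^2+\E M^2)]
\le3(\E\Delta)^\theta\Big(\E\big[2M(M^2+\E M^2)^{\frac1{1-\theta}}\big]\Big)^{1-\theta}
\le BR_n^\theta k^{p},
\]
where $B\ge6$ depends only on $\theta$. Together with Lemma~\ref{stein}(ii), this gives
\begin{equation}\label{rec}
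S(L_k)\le S(L_a)+S(L_b)+BR_n^\theta k^p,\qquad 2\le k\le n.
\end{equation}
Also $S(L_1)\le6$, by Lemma~\ref{stein}(iii) with $V=0$. Since $a,b\le2k/3$, we have $a^p+b^p\le\lambda k^p$ with $\lambda=(2/3)^{p-1}<1$. Induction on $k$ in \eqref{rec} therefore yields
\[
S(L_k)\le\frac{B}{1-\lambda}\,R_n^\theta k^p,\qquad 1\le k\le n.
\]
Take $k=n$ and apply Lemma~\ref{stein}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to bound $R_n$. In case (i), $w=\infty$ and $\E D_k=\delta_a+\delta_b-\delta_k$, so $R_n\le1+2\max_{k\le n}\delta_k$.

In case (ii), fix $n$ and take $w=w_n$. From an optimal alignment for $L_k$, remove the pairs $(i,j)$ with $i\le a<j$ or $j\le a<i$. Only one of these two types can occur, because alignments are increasing. The larger coordinates of the removed pairs are then distinct elements of $\{a+1,\dots,a+w\}$, so at most $w$ pairs are removed. The remaining pairs form alignments of the two halves. Hence $D_k\le w$ and $R_n\le1+w_n$.

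In both cases, the first hypothesis gives $R_n=o(\sqrt n)$, and \eqref{keybound} with $\theta=1/2$ gives convergence. The second gives $R_n\le(1+2A)n^\beta$, and \eqref{keybound} with $\theta=1-\eta/(1/2-\beta)$ gives \eqref{rate}.
\end{proof}

\begin{remark}\label{scores}
(i) The variance need not be linear. If $\delta_n=O(n^\beta)$, then \eqref{keybound} gives a normal limit as soon as $\Var LC_n\ge Kn^\kappa$ for some $\kappa>2(1+\beta)/3$.

(ii) Proposition~\ref{key} uses only the iid structure, superadditivity and bounded differences. It holds, with the same proof, for optimal alignment scores in which each pair of letters receives a score in $[0,1]$.
\end{remark}

\section{Concluding Remarks}

We now explain why the extra hypothesis cannot be removed by appealing to \cite{HI}. Let $\ell(i,j)$ be the LCS length of $X_1\cdots X_i$ and $Y_1\cdots Y_j$. As in \cite{HM,HI}, let
\[
\tilde\gamma(s)=\lim_{n\to\infty}\frac{\E\,\ell(n,\lfloor sn\rfloor)}{n(1+s)/2}.
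\]
The example below has one frequent letter and many rare ones. As in \cite{LM,HMa}, its variance comes from the number of occurrences of the frequent letter. Its non-normal limit is a minimum of two Gaussians, a type of limit that Bukh and Cox \cite{BC} found for the LCS of a random word and a periodic one.

\begin{proposition}\label{obstruction}
For $m\ge2^{15}$, give the letter $1$ probability $1/2$ and each other letter of $\mathcal A_m$ probability $1/(2(m-1))$. Then:

(i) $\Var LC_n\ge2^{-12}n$ for all $n\ge1$;

(ii) $\gamma_m^*-\tilde\gamma(1/2)=\gamma_m^*-\tilde\gamma(2)\ge1/7$;

(iii) $\lim_{n\to\infty}\lim_{m\to\infty}d(LC_n)>0$.
\end{proposition}

\begin{proof}
Let $N$ and $N'$ count the $1$'s in $X_1\cdots X_n$ and $Y_1\cdots Y_n$. Let $\Lambda_n$ be the largest size of an alignment that does not use the letter $1$. Then
\begin{equation}\label{sandwich}
\min(N,N')\le LC_n\le\min(N,N')+\Lambda_n.
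\end{equation}
Set $q=\PP(X_1=Y_1\ne1)=1/(4(m-1))$ and $\varepsilon=e\sqrt q\le1/128$. A union bound gives
\[
\PP(\Lambda_n\ge k)\le\binom nk^2q^k\le(\varepsilon n/k)^{2k},
\]
so $\limsup_n\E\Lambda_n/n\le\varepsilon$. By superadditivity, $\E\Lambda_n\le\varepsilon n$ for every $n$. In particular, $\E LC_n\le3n/4$.

(i) Call a letter of either word \emph{essential} if deleting it lowers the LCS length, necessarily by exactly $1$. Essential letters are used by every optimal alignment. Deleting a letter at a fixed position leaves an iid word, so each of the $2n$ letters is essential with the same probability
\[
u=\E[\ell(n,n)-\ell(n-1,n)].
\]
We first show that $u\ge1/32$. Condition on the first $n-1$ letters of both words, and let $J$ be the conditional probability that $\ell(n-1,n)>\ell(n-1,n-1)$. By the same deletion argument, $n\,\E J$ is the mean number of essential letters of $Y_1\cdots Y_n$ when it is compared with $X_1\cdots X_{n-1}$. Thus $\E J\le\E\,\ell(n-1,n)/n\le3/4$.

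Suppose that appending a $1$ to $X_1\cdots X_{n-1}$ raises its LCS length with $Y_1\cdots Y_{n-1}$. Then $X_n$ is essential whenever $X_n=1$ and $\ell(n-1,n)=\ell(n-1,n-1)$, which has conditional probability $(1-J)/2$. In the opposite case, $Y_n$ is essential whenever $X_n=Y_n=1$, which has conditional probability $1/4$. Therefore $2u\ge\E(1-J)/4\ge1/16$.

Now let $\pi_i$ be the indicator that $X_i$ is essential. Since $LC_n-\pi_i$ does not depend on $X_i$,
\[
\Cov(LC_n,N)=\sum_{i=1}^n\E\Big[\Big(\frac12-\mathbf 1_{\{X_i\ne1\}}\Big)\pi_i\Big]
\ge\frac{nu}2-\E\Lambda_n\ge\frac n{128}.
\]
As $\Var N=n/4$, the Cauchy--Schwarz inequality gives (i).

(ii) By \eqref{sandwich} and the law of large numbers, $\gamma_m^*\ge1/2$. By symmetry and the bound $\ell(n,2n)\le N+\Lambda_{2n}$,
\[
\tilde\gamma(1/2)=\tilde\gamma(2)\le\frac13+\frac{4\varepsilon}3<\frac12-\frac17.
\]

(iii) Fix $n$ and let $m\to\infty$. We have $\PP(\Lambda_n>0)\le n^2q\to0$ and $0\le LC_n\le n$, while the law of $(N,N')$ does not depend on $m$. So \eqref{sandwich} gives $d(LC_n)\to d(\min(N,N'))$.

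Next let $n\to\infty$. The variables $(2\min(N,N')-n)/\sqrt n$ have bounded fourth moments and converge in law to $\min(\G,\G')$, where $\G'$ is an independent copy of $\G$. Hence $d(\min(N,N'))\to d(\min(\G,\G'))$. Finally,
\[
2\min(\G,\G')=(\G+\G')-|\G-\G'|,
\]
and the two terms are independent. The third central moment is therefore nonzero, so this law is not normal.
\end{proof}

The proof in \cite{HI} combines Chatterjee's normal approximation bound \cite{Ch} with the closeness to the diagonal theorem of \cite{HM}. Its final constant is allowed to depend on $m$. However, the law of the letters enters its estimates only through $K$, two numbers $s_1<1<s_2$, and the gaps $\gamma_m^*-\tilde\gamma(s_i)$. For the laws above, (i) and (ii) control all of these uniformly in $m$. A valid argument with these inputs would thus give \eqref{target} with a single constant for all $m\ge2^{15}$, contradicting (iii).

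One faulty step can be seen directly. In \cite{HI}, the word $X_1\cdots X_n$ is cut into blocks of length $v=n^\alpha$, with $\alpha<1$. The word $Y_1\cdots Y_n$ is cut at points $r_i$ such that the LCS lengths of the resulting pairs of blocks, called cells, add up to $LC_n$. Any such choice of the $r_i$ is permitted. Let $\Delta_j$ be the decrease of $LC_n$ when $X_j$ is replaced by an independent copy $X_j'$, and let $\tilde\Delta_j$ be the decrease of the LCS length of the cell containing $X_j$. After Proposition 2.2 of \cite{HI}, the mean of $\tilde\Delta_j$ is treated as negligible, on the ground that a cell is a smaller LCS problem. This leads to
\begin{equation}\label{claim}
\sum_{j=1}^n\E|\Delta_j-\tilde\Delta_j|\le Cn^\alpha.
\end{equation}
But the cells are chosen using $X_j$ and not $X_j'$, so a cell and its resampled version need not have the same law.

Indeed, take the laws of Proposition~\ref{obstruction}. On the event $\{\Lambda_n=0,\ N<N'\}$, and for $i<n/v$, let $r_i$ be the least $r\ge0$ such that $Y_1\cdots Y_r$ has as many $1$'s as $X_1\cdots X_{vi}$. This is a permitted choice. If moreover $j\le n-v$, $X_j\ne1$ and $X_j'=1$, then $\Delta_j=-1$ while $\tilde\Delta_j=0$. Since $n$ fair coins show more heads than $n-1$ others with probability $1/2$, the probability of all these events together tends to $1/8$ as $m\to\infty$. Hence
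\[
\liminf_{m\to\infty}\sum_{j=1}^n\E|\Delta_j-\tilde\Delta_j|\ge\frac{n-v}{8},
\]
whereas the derivation of \eqref{claim} gives a constant that does not depend on $m$.

\begin{remark}
(i) For uniform binary letters, give the pair $(1,1)$ score $1$ and all other pairs score $0$. The optimal score is $\min(N,N')$. Its variance is linear, its mean is within $\sqrt n$ of $n/2$, and its limit is not normal. So in the setting of Remark~\ref{scores}(ii), the condition $o(\sqrt n)$ cannot be relaxed to $O(\sqrt n)$. Likewise, a central limit theorem for general scores, as announced in \cite{GHI}, needs more than a variance lower bound.

(ii) By Proposition~\ref{obstruction}, any unconditional proof of \eqref{target} must use a property of the letter distribution that degenerates along these laws as $m\to\infty$. By Theorem~\ref{main}, it would be enough to improve Alexander's bound \eqref{alex} to $O(n^{2/5})$, or to $o(\sqrt n)$ if no rate is sought.
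\end{remark}

\end{document}
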